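\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Int}{Int}
\newcommand{\M}{\mathcal M}
\newcommand{\Types}{\mathcal C}

\begin{document}

\title[Universal Lefschetz fibrations]
{Universal Lefschetz fibrations,\\ one singular fiber at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two results of Zuddas: the characterization of the
Lefschetz fibrations that are universal, or strongly universal, for bounded base
surfaces, and the construction of strongly universal ones on $B^4$ and on the
traces of two framed knots. The classifying map is defined separately near each
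singular fiber and then extended along bands. The total spaces are recognized
without Kirby diagrams.
\end{abstract}
\maketitle

\section*{Introduction}

Let $u:U\to S$ be a Lefschetz fibration, with singular points of either sign,
whose regular fiber is the surface $F=F_{g,b}$ of genus $g$ with $b$ boundary
circles. Write $A_u$ for its set of singular values. A map of surfaces
$q:G\to S$ is \emph{$u$-regular} when the points of $A_u$ are regular values of
$q$ and lie outside $q(\partial G)$. The fiber product of $q$ and $u$, oriented
by $G$ and $F$, is then a Lefschetz fibration $q^*u$ over $G$, the
\emph{pullback}. An \emph{equivalence} of fibrations is a pair of
orientation-preserving diffeomorphisms, of the bases and of the total spaces,
commuting with the projections. As in \cite{Z12}, all fibrations are
\emph{allowable}: their vanishing cycles are non-zero in $H_1(F)$.

\begin{definition}[\cite{Z12}]
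We call $u$ universal if each Lefschetz fibration with fiber $F$ over a surface
$G$ with $\partial G\neq\emptyset$ is equivalent to $q^*u$ for some $u$-regular
$q:G\to S$. We call it strongly universal if $q$ can always be taken to be an
orientation-preserving immersion.
\end{definition}

Let $\M_{g,b}$ be the mapping class group of $F$ relative to the boundary, and
let $\widehat\M_{g,b}$ be the group of isotopy classes of all
orientation-preserving diffeomorphisms of $F$. Over $S-A_u$ the map $u$ is a
bundle, with \emph{bundle monodromy}
$\widehat\omega_u:\pi_1(S-A_u)\to\widehat\M_{g,b}$. Its action on the boundary
circles gives the \emph{permutation monodromy}
$\omega^\sigma_u:\pi_1(S)\to\varSigma_b$, with values in the symmetric group.

Any path that leads from the base point through $S-A_u$ to a singular value
determines a vanishing cycle in $F$. The \emph{Lefschetz monodromy} $\omega_u$
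is defined on the subgroup generated by the corresponding loops around singular
values, and sends these loops to Dehn twists in $\M_{g,b}$. Only its image
matters here: $\omega_u$ is onto when the twists about all the vanishing cycles
generate $\M_{g,b}$.

Finally, let $\Types_{g,b}$ be the set of homologically essential simple closed
curves in $F$ modulo orientation-preserving diffeomorphisms. All the vanishing
cycles of a given singular point define the same element of $\Types_{g,b}$,
which we call the \emph{type} of the point.

We prove the two main results of \cite{Z12}.

\begin{proposition}[Zuddas]\label{char}
For a Lefschetz fibration $u:U\to S$ with fiber $F_{g,b}$, consider the
conditions:
\begin{itemize}
\item[$(1)$] both $\omega_u$ and $\omega_u^\sigma$ are onto;
\item[$(2)$] each element of $\Types_{g,b}$ is the type of a singular point of $u$;
\item[$(2')$] each element of $\Types_{g,b}$ is the type of a positive and of a
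negative singular point of $u$.
\end{itemize}
Universality is equivalent to $(1)$ and $(2)$, and strong universality to $(1)$
and $(2')$. For $b\leq1$, surjectivity of $\omega_u$ already implies
universality, and it implies strong universality if both signs occur.
\end{proposition}

Write $M(K,n)$ for $B^4$ with a $2$-handle attached along the $n$-framed knot
$K$. Let $O$ be the unknot and $E$ the figure eight knot.

\begin{theorem}[Zuddas]\label{main}
For the fibers $F_{g,1}$ with $g\geq1$, and for the torus $F_{1,0}$, there are
strongly universal Lefschetz fibrations $u_{g,b}:U_{g,b}\to B^2$ such that
\[
U_{1,1}\cong B^4,\qquad U_{g,1}\cong M(O,1)\quad(g\geq2),\qquad
U_{1,0}\cong M(E,0).
\]
\end{theorem}

The only earlier proofs we know are those of \cite{Z12}. There all the singular
values are put in one $0$-handle of the base. The classifying map is assembled
from Hurwitz systems and immersed meridians, reordered by three moves, corrected
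by folding maps, and checked against the classification of Lefschetz fibrations
by monodromy. We give each singular value its own $0$-handle instead. On the
$0$-handles the map is then supplied by the local model, and on the $1$-handles
only a surface bundle is left. The handles impose no conditions on one another,
so none of the devices above is needed, and one argument covers both kinds of
universality.

Extension over cells is the classical method for universal bundles
\cite[\S19]{S51}. Zuddas uses it for $3$-dimensional bases in \cite{Z15}, where
the $0$-handle is treated by an appeal to Proposition~\ref{char}. Pancholi and
Presas \cite{PP21} also start from neighborhoods of the singular fibers, in order
to construct fibered embeddings. The easy `only if' part below is Zuddas's
argument.

In Theorem~\ref{main} we keep the signed curves of \cite{Z12}, its reduction to a
pair of pants, and its passage from $F_{1,1}$ to the torus. What we replace is
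the Kirby calculus. The fibration on the pair of pants is a disk bundle when
projected in the other direction (for positive twists compare \cite{GM13}), and
the genus one fiber is a plumbing of two Hopf bands (a construction that goes
back to Stallings \cite{St78}).

Section~\ref{prelim} lists the standard facts we use, Section~\ref{proofs}
contains the proofs, and Section~\ref{final} records two by-products. Everything
is smooth, and corners are tacitly rounded. Bases, fibers and total spaces are
compact, connected and oriented, and diffeomorphisms between fibers preserve
orientation.

\section{Preliminaries}\label{prelim}

A Lefschetz fibration has finitely many singular points, which are interior and
lie in distinct fibers, and it is a bundle away from their images. Near each of
them it reads $z_1^2+z_2^2$ in suitable complex charts. The \emph{sign} of the
point is $+1$ or $-1$ according as the chart $(z_1,z_2)$ agrees or not with the
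orientation of the total space. We need two textbook facts, for which see
\cite{K80} and \cite[Chapter~8]{GS99}.

\begin{itemize}
\item[(A)] A Lefschetz fibration over a disk, with fiber $F$ and exactly one
singular point, is determined up to equivalence by the type and the sign of that
point.
\item[(B)] Any list $L=(c_1^{\varepsilon_1},\dots,c_n^{\varepsilon_n})$ of signed
curves in $F$ is realized by a Lefschetz fibration $X(F;L)\to B^2$ with $n$
singular points, of signs $\varepsilon_i$ and with vanishing cycles $c_i$. The
manifold $X(F;L)$ is $B^2\times F$ with a $2$-handle attached along each
$\{p_i\}\times c_i$, with framing $-\varepsilon_i$ relative to the fiber. Here
$p_1,\dots,p_n$ are distinct points of $\partial B^2$ in counterclockwise order.
\end{itemize}

We also need the usual generators of mapping class groups. For $g\geq2$, take a
disk with $g$ holes and the $g+1$ arcs of Figure~\ref{curves}. In its double, the
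arcs become closed curves $c_0,c_1,c_3,\dots,c_{2g-1}$, and the rims of the holes
are curves $c_2,c_4,\dots,c_{2g}$. The shaded hexagon doubles to a pair of pants
$P$ bounded by $c_0,c_1,c_3$. The complement of $P\cup\bigcup_i c_i$ is an open
disk. Removing a smaller disk from it, we obtain $F_{g,1}$ as a regular
neighborhood of $P\cup\bigcup_i c_i$. For $g=1$ we view $F_{1,1}$ as a regular
neighborhood of two curves $c_1,c_2$ that cross once.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.9]
\fill[gray!25] (0,0) rectangle (4,1.3);
\draw (0,-1.3) rectangle (10.2,1.3);
\draw[thick] (0,0)--(7,0) (8,0)--(9,0) (4,0)--(4,1.3);
\draw[thick,dotted] (7,0)--(8,0);
\foreach \x/\n in {2/2,4/4,6/6,9/2g}
 {\filldraw[thick,fill=white] (\x,0) circle (.45);
  \node at (\x,-.8) {$c_{\n}$};}
\node[below] at (.8,0) {$c_1$};
\node[below] at (3,0) {$c_3$};
\node[below] at (5,0) {$c_5$};
\node[right] at (4,.9) {$c_0$};
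\end{tikzpicture}
\caption{The Humphries curves, before doubling.}\label{curves}
\end{figure}

\begin{itemize}
\item[(C)] The twists about the curves $c_i$ generate $\M_{g,1}$ (see \cite{H79},
\cite[Theorems 1 and 2]{W99}), and for $g=1$ they generate both $\M_{1,1}$ and
$\M_{1,0}$. Every $\M_{g,b}$ is generated by finitely many Dehn twists
\cite[Chapters 2--4]{FM12}.
\end{itemize}
In the last statement the curves may be taken homologically essential. Indeed, a
null-homologous curve bounds a subsurface $F_{h,1}$, so by the first statement
its twist is a product of twists about non-separating curves.

We close with the familiar invariance of the total space under stabilization.

\begin{lemma}\label{cancel}
Let $F'$ be $F$ with a band $h$ attached, and let $L$ be a list of signed curves
in $F$. Form $L'$ by inserting, anywhere in $L$ and with either sign, a curve
that runs once over $h$. Then $X(F';L')\cong X(F;L)$.
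\end{lemma}

\begin{proof}
By (B), we pass from $X(F;L)$ to $X(F';L')$ by adding the $1$-handle
$B^2\times h$ and a $2$-handle that runs over it once. These cancel.
\end{proof}

\section{Proofs of main results}\label{proofs}

Put $S^\circ=\Int S-A_u$. For a map $q$ into $S^\circ$, a trivialization of
$q^*u$ is a smooth family of diffeomorphisms $Q_x:F\to u^{-1}(q(x))$.

\begin{lemma}\label{band}
Assume that $\widehat\omega_u$ is onto. Let a map $q$ into $S^\circ$ and a
trivialization $Q$ of $q^*u$ be given near the two ends $\{0,1\}\times[-1,1]$ of
the band $[0,1]\times[-1,1]$. Then $q$ and $Q$ extend from a neighborhood of the
ends over a narrower band $[0,1]\times[-\delta,\delta]$, with $q$ still mapping
into $S^\circ$. If $q$ is an orientation-preserving immersion, its extension can
be chosen to be one.
\end{lemma}

\begin{proof}
Let $x_0=(0,0)$ and $x_1=(1,0)$. Join $q(x_0)$ to $q(x_1)$ by a path $\gamma$ in
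$S^\circ$. As $\widehat\omega_u$ is onto, we can add a loop to $\gamma$ so that
parallel transport along $\gamma$ is isotopic to $Q_{x_1}Q_{x_0}^{-1}$. After a
homotopy, $\gamma(t)=q(t,0)$ for $t$ near $0$ and $1$.

Fix a metric on $S$. For such $t$ and small $s$ we can write
\[
q(t,s)=\exp_{\gamma(t)}\bigl(s\,w(t,s)\bigr),\qquad w(t,s)\in T_{\gamma(t)}S,
\]
with $w$ smooth. Extend $w$ to all $t\in[0,1]$ by a partition of unity, and
define $q$ by this formula for $|s|\leq\delta$, with $\delta$ small. In the
immersion case, take $\gamma$ immersed by general position, and keep $w(t,0)$ in
the open half-plane to the left of $\gamma'(t)$. This is a convex condition, and
it holds near the ends. Then $q$ has positive Jacobian along $s=0$, hence on a
narrow band.

Choose any trivialization $T$ of $q^*u$ over this band. The map
$T_{x_1}T_{x_0}^{-1}$ represents transport along $\gamma$, so
$T_{x_0}^{-1}Q_{x_0}$ and $T_{x_1}^{-1}Q_{x_1}$ are isotopic. Thus
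$x\mapsto T_x^{-1}Q_x$ maps the two contractible ends into one isotopy class of
diffeomorphisms of $F$, and so it extends smoothly over the band. Composing with
$T$ extends $Q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{char}]
\emph{`If' part.} By $(1)$, the image of $\widehat\omega_u$ realizes every
permutation of the boundary circles. It also contains every class that induces
the trivial permutation, since such a class comes from $\M_{g,b}$. So
$\widehat\omega_u$ is onto.

Let $f:V\to G$ have fiber $F$, with $\partial G\ne\emptyset$. Then $G$ is a
regular neighborhood of a graph whose vertices include $A_f$. Passing to a
smaller regular neighborhood only removes a collar over which $f$ is a bundle,
and does not change the equivalence class of $f$. It therefore suffices to define
$q$, and to identify $f$ with $q^*u$, over disjoint disks around the vertices and
thin bands along the edges.

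Let $D$ be the disk around a vertex. If the vertex is a regular value, $f|_D$ is
trivial, hence equivalent to the restriction of $u$ to a disk
$D'\subset S^\circ$. Otherwise $(2)$ gives a small disk $D'\subset\Int S$ around
a singular value of $u$ of the same type. If the signs agree, then
$f|_D\cong u|_{D'}$ by (A). If they differ, apply (A) after reversing the
orientations of both $D'$ and $u^{-1}(D')$: this changes the sign, and keeps the
oriented fiber and the type. In every case we get a diffeomorphism $q:D\to D'$
and an identification of $f|_D$ with $q^*u$. Under $(2')$ we can always make the
signs agree, so that $q$ preserves orientation on all the disks.

Along each edge take a band that meets the disks only in neighborhoods of its two
ends. Trivialize $f$ over it, and use Lemma~\ref{band} to extend $q$ and the
identification. The resulting map meets $A_u$ only at the points of $A_f$, where
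it is a local diffeomorphism. So it is $u$-regular, and $f\cong q^*u$. Under
$(2')$ it is an orientation-preserving immersion.

\smallskip
\emph{`Only if' part.} The set $\Types_{g,b}$ is finite by the classification of
surfaces. By (C), some finite list of homologically essential curves represents
every type and gives twists that generate $\M_{g,b}$. Apply (B) to this list,
with each curve taken once with each sign. Then, for each permutation of the
boundary circles, add a band to the base and extend the fibration over it with a
monodromy inducing that permutation. We obtain a fibration $f$ over a bounded
surface that satisfies $(1)$ and $(2')$.

If $f\cong q^*u$, composing paths with $q$ shows that each vanishing cycle and
each boundary permutation of $f$ is also one of $u$. So $u$ satisfies $(1)$ and
$(2)$. If $q$ is an orientation-preserving immersion, signs are preserved as
well, and $u$ satisfies $(2')$.

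\smallskip
Finally, let $b\leq1$ and let $\omega_u$ be onto. Then $(1)$ holds because
$\varSigma_b$ is trivial. For $g=0$ there are no types. For $g\geq1$ there is
exactly one, and $u$ has a singular point because $\M_{g,b}\neq1$. The last
assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Define $u_{g,b}$ by (B), using the curves $c_i$ of (C) in any order. For
$g\geq2$ make $c_1$ and $c_3$ negative, and for $g=1$ make $c_2$ negative. All
other curves are positive. The twists generate $\M_{g,b}$ and both signs occur,
so $u_{g,b}$ is strongly universal by Proposition~\ref{char}. It remains to
identify the total spaces.

\smallskip
\emph{Case I: $g\geq2$, $b=1$.} Adjoin to $P$ the curves
$c_2,c_4,c_5,c_6,\dots,c_{2g}$ in this order. Each of $c_2,c_4$ meets what
precedes it in one arc, and each later curve meets it in one point. So at each
step the regular neighborhood gains one band, and the new curve runs over it
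once. The last neighborhood is $F_{g,1}$. By Lemma~\ref{cancel},
\[
U_{g,1}\cong X(P;L),
\]
where $L$ consists of the boundary circles $c_0^+,c_1^-,c_3^-$, pushed slightly
into $P$.

In $\partial(B^2\times P)$, move each attaching circle back to
$\{p_i\}\times c_i$, and then radially to the core of the solid torus
$B^2\times c_i$. The three isotopies have disjoint tracks, and they turn the
fiber framings into the product framings. Each $2$-handle is now a product
$B^2\times D_i$, where $D_i$ is a disk with boundary $c_i$, glued along
$B^2\times c_i$ by a loop of rotations of $B^2$. The projections to the
\emph{second} factors therefore make $U_{g,1}$ a $B^2$-bundle over the sphere
$P\cup D_0\cup D_1\cup D_3$. Since the bundle is a product over $P$, its Euler
number is the sum of the three framings:
\[
-\varepsilon_0-\varepsilon_1-\varepsilon_3=-1+1+1=1 .
\]
This disk bundle is $M(O,1)$.

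\smallskip
\emph{Case II: $g=b=1$.} The fiber is a disk $D$ with two bands $h_1,h_2$. The
curve $c_i$ consists of the core of $h_i$ and a diameter $d_i$ of $D$, and the
two diameters cross. Applying Lemma~\ref{cancel} twice gives
$U_{1,1}\cong B^2\times D\cong B^4$.

\smallskip
\emph{Case III: $g=1$, $b=0$.} Capping the fiber adds to $U_{1,1}\cong B^4$ a
$2$-handle along $B^2\times\partial F_{1,1}$, with the product framing. Take $p$
in the interior of an arc $[p_1,p_2]\subset\partial B^2$, and put
$\Phi=\{p\}\times F_{1,1}\subset\partial U_{1,1}$. The handle is attached along
a knot isotopic to $\partial\Phi$, with the framing given by its Seifert surface
$\Phi$. Hence $U_{1,0}\cong M(\partial\Phi,0)$.

Follow $\Phi$ through the cancellations of Case II. The band $\{p\}\times h_i$
is freed from the $1$-handle $B^2\times h_i$ by sliding it over the $2$-handle of
$c_i$. It then runs along the rest $\{p_i\}\times d_i$ of the attaching circle,
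and has acquired the framing of that handle, that is, $-\varepsilon_i$ full
twists. So in the ball $[p_1,p_2]\times D\subset\partial(B^2\times D)$ the surface
$\Phi$ is the disk $\{p\}\times D$ with two unknotted bands, one on each side,
that follow crossing diameters and carry opposite full twists. This plumbing of a
positive and a negative Hopf band is the standard Seifert surface of the figure
eight knot (see for instance \cite[\S1]{GG06}). Thus $\partial\Phi=E$.
\end{proof}

\section{Final remarks}\label{final}

\begin{remark}
The `if' part used $(1)$ only to know that $\widehat\omega_u$ is onto, so this
single condition may replace $(1)$ in Proposition~\ref{char}. When it holds, the
same proof describes the pullbacks of $u$ even if $u$ is not universal. A
fibration $f$ with fiber $F$ over a bounded surface is a pullback of $u$ exactly
when each type that occurs in $f$ occurs in $u$. It is a pullback by an
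orientation-preserving immersion exactly when each pair of a type and a sign that
occurs in $f$ occurs in $u$.
\end{remark}

\begin{remark}
With arbitrary signs, Case I gives the total space
$M(O,-\varepsilon_0-\varepsilon_1-\varepsilon_3)$. Taking all signs positive, we
recover the fibration on $M(O,-3)$ of \cite[\S3]{Z12}. By the previous remark,
its pullbacks by orientation-preserving immersions are precisely the positive
allowable Lefschetz fibrations with fiber $F_{g,1}$ over bounded surfaces.
\end{remark}

\end{document}
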